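\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\M_{g,n}}
\newcommand{\oMgn}{\oM_{g,n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title[The theta divisor and Kodaira vanishing]{The theta divisor and Kodaira vanishing on open moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

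\begin{abstract}
Theorem~$\star$ of Graber and Vakil gives, for each of the standard partial compactifications of $\Mgn$, a degree $c$ above which the tautological ring vanishes. One has $c=2g-3+n$ for curves of compact type, and $c=g-1+k$ for curves with at most $k$ rational components. We prove that these non-proper spaces satisfy the Kodaira--Akizuki--Nakano vanishing theorem as if they were projective manifolds of dimension $c$, and that no larger value of $c$ is possible. We deduce a Lefschetz hyperplane theorem in the same range, with no genericity assumption. The main step is to construct ideal sheaves supported on the boundary whose generators are pullbacks of the theta divisor under Abel--Jacobi maps.
\end{abstract}

\maketitle

\section{Introduction}

The tautological rings $R^*(\oMgn)$ are the subrings of the rational Chow rings spanned by boundary strata decorated with $\psi$- and $\ka$-classes. They restrict to rings $R^*(U)$ on open substacks $U\subset\oMgn$. Looijenga \cite{Lo} proved that $R^*(\M_g)$ is zero above degree $g-2$, although $\M_g$ has dimension $3g-3$. The following result accounts for this and for many similar statements.

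\begin{theorem}[Theorem~$\star$ of Graber--Vakil \cite{GV}]\label{thm:star}
Let $\oMgn^{\le k}$ be the open substack of curves with at most $k$ components of geometric genus zero. Then $R^i(\oMgn^{\le k})=0$ for $i>g-1+k$.
\end{theorem}

Clader, Grushevsky, Janda and Zakharov \cite{CGJZ} derived Theorem~\ref{thm:star} from the relation $\Th^{g+1}=0$ on the universal abelian variety and its extension to stable curves.

Let $\oMgn^{[r]}$ be the open substack of curves whose dual graph has first Betti number at most $r$. These spaces, studied in \cite{CY}, run from $\oMgn^{[0]}=\Mgn^{ct}$ to $\oMgn^{[g]}=\oMgn$. For each of the following spaces $U$, the results above give $R^i(U)=0$ for $i>c(U)$:
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
U & & c(U)\\ \hline
\Mgn & g\ge1,\ n\ge1 & g-1\\
\Mgn^{rt} & g\ge 2,\ n\ge 0 & g-2+n\\
\oMgn^{[r]} & 0\le r\le g & 2g-3+n+r\\
\oMgn^{\le k} & \max(0,1-g)\le k\le 2g-2+n & g-1+k
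\end{array}
\end{equation}

Faber \cite{Fa} proposed that $R^*(\M_g)$ resembles the algebraic cohomology of a projective manifold of dimension $g-2$. Faber and Pandharipande \cite{FP} raised the same question for $\Mgn^{rt}$, $\Mgn^{ct}$ and $\oMgn$. The predicted Poincar\'e duality is false \cite{PT,Pe,CLS}, even for $\M_g$ \cite{Pi}. It remains to understand whether $c(U)$ is a dimension in some geometric sense.

We show that it is, for two of the basic theorems on projective manifolds. Let $X$ be a smooth proper Deligne--Mumford stack with projective coarse space. We say that an open substack $U\subset X$ has \emph{property $V_c$} if
\[
H^q(U,\Omega^p_U\otimes A^{-1})=0\qquad\text{for all }p+q<c
\]
and every ample line bundle $A$ on $X$. The cohomology is algebraic, so arbitrary poles along $X\setminus U$ are allowed. The Kodaira--Akizuki--Nakano theorem says that $X$ itself has property $V_{\dim X}$. Our main theorem is the following.

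\begin{theorem}\label{thm:main}
Each space $U\subset\oMgn$ in \eqref{eq:table} has property $V_{c(U)}$. This is optimal: for every ample line bundle $A$ on $\oMgn$, there are infinitely many $a>0$ with $H^{c(U)}(U,A^{-a})\neq0$.
\end{theorem}

Thus the bound in Theorem~$\star$ is exactly the first degree in which negative line bundles have cohomology. This has a topological consequence.

\begin{theorem}\label{thm:lef}
Let $U$ be a space in \eqref{eq:table}, and let $A_1,\ldots,A_m$ be ample line bundles on $\oMgn$. Let $Y\subset U$ be the common zero locus of nonzero sections $s_j\in H^0(U,A_j)$. Then the restriction map
\[
H^i(U,\QQ)\to H^i(Y,\QQ)
\]
is bijective for $i<c(U)-m$ and injective for $i=c(U)-m$. In particular, $Y$ is connected if $m<c(U)$.
\end{theorem}

The sections are arbitrary and need not extend to $\oMgn$. By contrast, the Lefschetz theorem for quasi-projective varieties \cite{GM} requires a general section, or replaces $Y$ by a neighborhood.

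For the second and third rows of \eqref{eq:table}, we prove a statement about all families of curves. It applies, for example, to spaces of curves with level structure and to resolutions of subvarieties of $\oMgn$.

\begin{theorem}\label{thm:family}
Let $T$ be a smooth projective variety of dimension $d$, and let $f\colon T\to\oMgn$ be a morphism.
\begin{enumerate}
\item The open subset $f^{-1}(\oMgn^{[r]})\subset T$ has property $V_{d-g+r}$.
\item If $g\ge2$, then $f^{-1}(\Mgn^{rt})\subset T$ has property $V_{d-2g+1}$.
\end{enumerate}
\end{theorem}

The closest earlier vanishing theorems are those of Arapura--Jaffe \cite{AJ} and Bauer--Kosarew \cite{BK} for non-complete varieties, whose range depends on the codimension of the boundary in a projective compactification. The Satake boundary of $\M_g$ has codimension two, so for $\M_g$ this approach reaches only degree zero. In the opposite direction, Harer \cite{Har} and Mondello \cite{Mo} bounded the homotopical dimensions of several of our spaces. Conjectures of Looijenga and Roth--Vakil (see \cite{RV}) bound their coherent cohomological dimensions from above by the same numbers $c(U)$.

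Our proof uses partially ample line bundles, in the spirit of K\"uronya \cite{Ku} and Totaro \cite{To}, whose arguments are the model for Lemma~\ref{le:ample}. We pass from asymptotic to exact vanishing by the method of Deligne and Illusie \cite{DI}. The passage from coherent vanishing to a Lefschetz theorem is analogous to the one in \cite{Ot}. The new ingredient is a monomial ideal supported on the complement of $\oMgn^{[r]}$. By Hain's formula, its generators are pullbacks of $\Th$ wherever the Betti number of the dual graph is constant. Hence positivity is lost only when a loop is created, and each loop costs one degree of vanishing. So the divisor whose nilpotence gives the upper bounds in \cite{CGJZ} gives matching lower bounds through its positivity.

These results fall short of a description of the tautological ring. We do not prove that the Faber--Zagier relations are complete, and we do not obtain a hard Lefschetz theorem for $U$.

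\smallskip
Section~\ref{sec:ideals} constructs the boundary ideals and establishes the positivity that we need. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main}, \ref{thm:lef} and \ref{thm:family}, and Section~\ref{sec:example} gives examples. The theorems above are over $\CC$. Section~\ref{sec:ideals} and Sections~\ref{subsec:lemma}--\ref{subsec:partial} are over an algebraically closed field of any characteristic.

\section{The theta divisor and the boundary ideals}\label{sec:ideals}

For a stable graph $\Ga$, we write $E(\Ga)$ for its set of edges, $h^1(\Ga)$ for its first Betti number, and
\[
\xi_\Ga\colon\oM_\Ga=\prod_v\oM_{g(v),n(v)}\to\oMgn
\]
for the gluing map. This map is finite and unramified. Its normal bundle is $\bigoplus_{e\in E(\Ga)}N_e$, where $N_e^{-1}$ has class $\psi_h+\psi_{h'}$ for $e=(h,h')$. The $\psi$-classes are nef in every characteristic \cite{Ke}, so each $N_e^{-1}$ is nef. We write $\M_\Ga\subset\M_\Ga^{ct}\subset\oM_\Ga$ for the products of the spaces of smooth curves and of curves of compact type.

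\subsection{The theta divisor}
Let $\mathbf a=(a_1,\ldots,a_n)$ be a vector of integers with sum zero. Let $s_{\mathbf a}$ be the corresponding Abel--Jacobi section of the universal Jacobian over $\Mgn^{ct}$, and let $\Th$ be the symmetric theta class, trivialized along the zero section. Hain \cite{Ha} and Grushevsky--Zakharov \cite{GZ} proved that
\begin{equation}\label{eq:Hain}
2s_{\mathbf a}^*\Th=\sum_{i=1}^na_i^2\psi_i-\sum a_P^2\,\de_h^P\in \operatorname{Pic}(\Mgn^{ct})\otimes\QQ,\qquad a_P=\sum_{i\in P}a_i.
\end{equation}
Here the second sum runs once over each boundary divisor of $\Mgn^{ct}$; see also \cite[Section 2.1]{CGJZ}. In genus zero both sides vanish. Both sides are defined over $\ZZ$, and $\Mgn^{ct}$ is smooth over $\ZZ$, so \eqref{eq:Hain} holds in every characteristic by specialization.

We use the positivity of $\Th$ in the following standard form.

\begin{lemma}\label{le:theta}
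Let $S$ be a quasi-projective variety with an ample line bundle $H$ and a morphism to $\Mgn^{ct}$. Then $s_{\mathbf a}^*\Th+\epsilon H$ is ample on $S$ for every rational $\epsilon>0$.
\end{lemma}

\begin{proof}
The class $\Th$ is relatively ample on the Jacobian $J\to S$, so $\Th+CH$ is ample on $J$ for some $C>0$. Multiplication by $N$ is finite and pulls $\Th$ back to $N^2\Th$. Hence $\Th+CN^{-2}H$ is ample on $J$ for every $N\ge1$. Now restrict to the section.
\end{proof}

\subsection{The ideals $\cI_r$}
Consider a geometric point of $\oMgn$ with dual graph $\Ga$, and put $b=h^1(\Ga)$. In the \'etale local ring of this point, let $t_e$ be an equation of the branch of the boundary on which the node $e$ persists. Orient the edges of $\Ga$. For a cycle $z=\sum z(e)e\in H_1(\Ga,\ZZ)$, put
\[
t^z=\prod_{e\in E(\Ga)}t_e^{\,z(e)^2}.
\]
If $b>r$, consider the ideal
\begin{equation}\label{eq:ideal}
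\big(\,t^{z_1}\cdots t^{z_{b-r}}\ \big|\ z_1,\ldots,z_{b-r}\in H_1(\Ga,\ZZ)\text{ linearly independent}\,\big).
\end{equation}
If $b\le r$, take the unit ideal.

\begin{lemma}\label{le:ideal}
These ideals are the stalks of a coherent ideal sheaf $\cI_r$ on $\oMgn$, defined over $\ZZ$, whose zero locus is the complement of $\oMgn^{[r]}$.
\end{lemma}

\begin{proof}
The ideal \eqref{eq:ideal} is generated by finitely many monomials, and it is proper if $b>r$. We must check that these monomials generate the prescribed ideal at nearby points.

The dual graph $\Ga'$ of a nearby point is obtained by contracting the edges $e$ for which $t_e$ has become a unit. Put $b'=h^1(\Ga')$. The map $H_1(\Ga,\ZZ)\to H_1(\Ga',\ZZ)$, $z\mapsto z'$, is surjective, its kernel has rank $b-b'$, and $t^z$ is a unit multiple of $t^{z'}$.

If $b'\le r$, the kernel contains $b-r$ independent cycles, and we get the unit ideal. Suppose that $b'>r$. The images of $b-r$ independent cycles include $b'-r$ independent cycles, which gives one inclusion. Conversely, lifts of any $b'-r$ independent cycles, together with a basis of the kernel, form $b-r$ independent cycles. This gives the other inclusion.
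\end{proof}

The next lemma is the reason for the quadratic exponents.

\begin{lemma}\label{le:generators}
Let $h^1(\Ga)>r$. The restriction of the coherent sheaf $\xi_\Ga^*\cI_r$ to $\M_\Ga^{ct}$ is a quotient of a direct sum of line bundles. The class of each of these line bundles is a sum of classes $2s_{\mathbf a}^*\Th$ pulled back from the factors.
\end{lemma}

\begin{proof}
The dual graph $\widetilde\Ga$ at the image of a point of $\M_\Ga^{ct}$ is obtained by replacing each vertex of $\Ga$ with a tree. So there is a canonical identification $H_1(\widetilde\Ga,\ZZ)=H_1(\Ga,\ZZ)$.

Fix $z\in H_1(\Ga,\ZZ)$. At each vertex $v$, let $\mathbf a(v)$ be the vector of outgoing coefficients of $z$ along the half-edges, with zeros at the legs. Its entries sum to zero. If an edge of $\widetilde\Ga$ comes from a divisor $\de_h^P$ on the factor indexed by $v$, then the coefficient of $z$ on that edge is $\pm a(v)_P$.

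The invertible ideal $(t_e)$ pulls back to $N_e^{-1}$ if $e\in E(\Ga)$. For any other edge of $\widetilde\Ga$, it pulls back to the ideal of the corresponding branch of the boundary of $\M_\Ga^{ct}$. Therefore the pullbacks of the invertible ideals $(t^z)$ are the stalks of a line bundle $L_z$ on $\M^{ct}_\Ga$, with class
\[
\sum_v\Big(\sum_i a(v)_i^2\,\psi_i-\sum a(v)_P^2\,\de_h^P\Big)=\sum_v2s_{\mathbf a(v)}^*\Th
\]
by \eqref{eq:Hain}. The generators \eqref{eq:ideal} give maps $L_{z_1}\otimes\cdots\otimes L_{z_{b-r}}\to\xi_\Ga^*\cI_r$, where $b=h^1(\Ga)$. These maps are jointly surjective.
\end{proof}

\subsection{The full boundary}
Let $g\ge2$, let $\de$ denote the total boundary divisor, and let $\Ga$ be a stable graph for $\oM_g$. For a vertex $v$ of positive genus, let $\pi_v$ be the projection of $\oM_\Ga$ to the factor indexed by $v$, followed by a forgetful map. The target is $\oM_{g(v)}$ if $g(v)\ge2$, and $\oM_{1,1}$ if $g(v)=1$. Put
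\[
G_\Ga=\sum_{g(v)>0}\pi_v^*\de.
\]

\begin{lemma}\label{le:nef}
The class $G_\Ga-\xi_\Ga^*\de$ is nef on $\oM_\Ga$.
\end{lemma}

\begin{proof}
We use the class $\ka_1$ of \cite{AC}. Mumford's relation reads $-\de=\ka_1-12\lambda_1$ on $\oM_g$. Both $\ka_1$ and $\lambda_1$ pull back under $\xi_\Ga$ to sums over the vertices. So a vertex $v$ contributes $\ka_1-\pi_v^*\ka_1$ to $G_\Ga-\xi_\Ga^*\de$ if $g(v)\ge2$, and it contributes $\ka_1$ if $g(v)\le1$.

If $\pi$ forgets the last point $m$, then $\ka_1=\pi^*\ka_1+\psi_m$. Moreover, $\ka_1=\psi_1$ on $\oM_{1,1}$ and $\ka_1=0$ on $\oM_{0,3}$. Hence each contribution is a sum of pullbacks of $\psi$-classes.
\end{proof}

\section{Proofs of vanishing theorems}\label{sec:proofs}

\subsection{A preliminary lemma}\label{subsec:lemma}
Let $M$ be a line bundle on a projective scheme $T$, and let $u\ge0$. We call $M$ \emph{$u$-ample} if, for every coherent sheaf $\cG$, there is an $m_0$ such that
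\begin{equation}\label{eq:uample}
H^j(T,\cG\otimes M^m\otimes P)=0
\end{equation}
for all $j>u$, all $m\ge m_0$ and all nef line bundles $P$. We agree that $M$ is $(-1)$-ample exactly when $T$ is empty. Our definition asks for uniformity in $P$, which the one in \cite{To} does not. Fujita's vanishing theorem \cite{Fu}, valid in all characteristics, says that ample line bundles are $0$-ample in our sense.

\begin{lemma}\label{le:ample}
Let $T$, $M$ and $u$ be as above.
\begin{enumerate}
\item If $\rho\colon T'\to T$ is finite and surjective and $\rho^*M$ is $u$-ample, then $M$ is $u$-ample.
\item Suppose that $M^e(G_-)\cong H(G_+)$, where $e>0$, the line bundle $H$ is ample, and $G_+$ and $G_-$ are effective Cartier divisors. If $M|_{G_+}$ is $u$-ample and $M|_{G_-}$ is $(u-1)$-ample, then $M$ is $u$-ample.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we prove \eqref{eq:uample} by descending induction on $j>u$. So we assume it in degree $j+1$ for all coherent sheaves.

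(1) We also use noetherian induction on the support of $\cG$. After filtering $\cG$, we may assume that it is a sheaf on an integral closed subscheme $S$. Choose an integral closed subscheme $S'\subset T'$ that maps onto $S$, and an ample line bundle $H$ on $T$. For $a$ large, the sheaf $\mathcal{H}om(\rho_*\cO_{S'},\cG)\otimes H^a$ is globally generated. So there is a map
\[
\big(\rho_*\cO_{S'}\otimes H^{-a}\big)^{\oplus N}\to\cG
\]
that is surjective at the generic point of $S$. Its source satisfies \eqref{eq:uample} in degree $j$, by the hypothesis and the projection formula. Its kernel does so in degree $j+1$, and its cokernel does so in degree $j$, by the two inductions. Hence $\cG$ satisfies \eqref{eq:uample} in degree $j$.

(2) Every coherent sheaf is a quotient of a sum of line bundles, so we may assume that $\cG$ is a line bundle. Put $\cG_{a,b}=\cG\otimes M^a\otimes H^b\otimes P$. There are exact sequences
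\begin{gather*}
0\to\cG_{a,b}\to\cG_{a,b}(G_+)\to\cG_{a,b}(G_+)|_{G_+}\to0,\\
0\to\cG_{a+e,b-1}\to\cG_{a,b}(G_+)\to\cG_{a,b}(G_+)|_{G_-}\to0.
\end{gather*}
Let $a,b\ge0$, and let $m=a+eb$ be large, with a bound independent of $P$. Then
\[
H^j\big(\cG_{a,b}(G_+)|_{G_+}\big)=0,\qquad H^{j-1}\big(\cG_{a,b}(G_+)|_{G_-}\big)=0.
\]
Indeed, for $a$ larger than a fixed constant this is the hypothesis, because $H^b\otimes P$ is nef. For the finitely many other values of $a$, the number $b$ is large and Fujita's theorem applies. Here we use that $j-1>0$ unless $G_-$ is empty.

It follows that $H^j(\cG_{a,b})=0$ implies $H^j(\cG_{a+e,b-1})=0$. Write $m=a+eb$ with $0\le a<e$. Then $H^j(\cG_{a,b})=0$ by Fujita's theorem, and after $b$ steps we obtain $H^j(\cG_{m,0})=0$.
\end{proof}

\subsection{Partial ampleness of the boundary ideals}\label{subsec:partial}

\begin{proposition}\label{prop:ample}
Let $T$ be a projective scheme with an ample line bundle $H$, and let $s\ge0$ be an integer.
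\begin{enumerate}
\item Let $f\colon T\to\oMgn$ be a morphism, and let $L$ be a line bundle that is a quotient of $f^*\cI_r$. Then $H\otimes L^s$ is $(g-r)$-ample.
\item Let $g\ge2$, and let $f\colon T\to\oM_g$ be a morphism. Then $H\otimes f^*\cO(-s\de)$ is $(2g-1)$-ample.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, write $M$ for the line bundle in question. For a stable graph $\Ga$, put
\[
\alpha(\Ga)=\sum_vg(v)=g-h^1(\Ga),\qquad\beta(\Ga)=\sum_{g(v)>0}\big(2g(v)-1\big).
\]
Neither number increases when the curve degenerates. Moreover, $\beta$ decreases strictly when a component of positive genus acquires a non-separating node or breaks into two components of positive genus. Let $\alpha(T)$ and $\beta(T)$ be the largest values of $\alpha$ and $\beta$ on the curves parametrized by $T$. Since $\beta(T)\le2g-1$, it is enough to prove two claims.

\begin{claim}\label{claim1}
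In case (1), $M$ is $u$-ample for $u=\min(g-r,\alpha(T))$.
\end{claim}

\begin{claim}\label{claim2}
In case (2), $M$ is $\beta(T)$-ample.
\end{claim}

We prove both by induction on $\dim T$, the case of dimension zero being trivial. The hypotheses are preserved under pullback by finite morphisms. By Lemma~\ref{le:ample}(1), we may assume that $T$ is integral. Let $\Ga$ be the dual graph at its generic point. Replacing $T$ by a component of $T\times_{\oMgn}\oM_\Ga$, we may also assume that $f$ factors through a map $T\to\oM_\Ga$ that sends the generic point into $\M_\Ga$.

\smallskip
\emph{Proof of Claim~\ref{claim2}.} The divisor $G_\Ga$ pulls back to an effective Cartier divisor $G$ on $T$. At every point of $G$, one of the two degenerations above has occurred. Hence $G$ is empty or $\beta(G)\le\beta(T)-1$, and so $M|_G$ is $(\beta(T)-1)$-ample by induction. By Lemma~\ref{le:nef}, $M(G)$ is the product of $H$ and a nef line bundle, so it is ample. Now apply Lemma~\ref{le:ample}(2) with $e=1$, $G_-=G$ and $G_+=0$.

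\smallskip
\emph{Proof of Claim~\ref{claim1}.} Suppose first that $h^1(\Ga)\le r$, so that $u=g-r$. The sheaf $f^*\cI_r$ has generic rank one, and both $L$ and $\cI_r\cdot\cO_T$ are its quotient by its torsion subsheaf. Thus $L=\cO_T(-G)$ for an effective Cartier divisor $G$. By Lemma~\ref{le:ideal}, we have $\alpha\le g-r-1$ at every point of $G$, so $M|_{sG}$ is $(u-1)$-ample by induction. Since $M(sG)=H$, Lemma~\ref{le:ample}(2) applies.

Suppose now that $h^1(\Ga)>r$, so that $u=\alpha(\Ga)$. Let $G$ be the pullback to $T$ of the sum of the divisors $\de_{irr}$ on the factors of $\oM_\Ga$. It is an effective Cartier divisor, $\alpha\le u-1$ at each of its points, and its complement $T^\circ$ is the preimage of $\M_\Ga^{ct}$.

One of the line bundles of Lemma~\ref{le:generators}, say $L'$, has a nonzero map to $L$ over $T^\circ$. By Lemma~\ref{le:theta}, the line bundle $(L')^{2s}\otimes H$ is ample on $T^\circ$. Hence $(L^{2s}\otimes H)^l$ has a nonzero section on $T^\circ$ for some $l>0$. For $N$ large, it extends to a section of $(L^{2s}\otimes H)^l(NG)$ on $T$. Let $G_+$ be the divisor of this section, and put $G_-=NG$. Then
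\[
M^{2l}(G_-)\cong H^l(G_+).
\]
By induction, $M|_{G_+}$ is $u$-ample and $M|_{G_-}$ is $(u-1)$-ample. Lemma~\ref{le:ample}(2) finishes the proof.
\end{proof}

\subsection{Proof of the vanishing theorem for families}
We return to the complex numbers, and we use two standard facts.

First, let $\rho\colon S'\to S$ be a finite surjective map from a smooth variety to a smooth variety or Deligne--Mumford stack. The trace splits the map $\Omega^p_S\to\rho_*\Omega^p_{S'}$. Hence, for every line bundle $A$ on $S$,
\begin{equation}\label{eq:trace}
H^q(S,\Omega^p_S\otimes A^{-1})\hookrightarrow H^q(S',\Omega^p_{S'}\otimes\rho^*A^{-1}).
\end{equation}

Second, we need \cite[Lemme 2.9]{DI}. Let $S$ be smooth over a perfect field of characteristic $\ell>\dim S$, and suppose that $S$ lifts to the Witt vectors of length two. Let $M$ be a line bundle on $S$, and let $i<\ell$. If $H^q(S,\Omega^p\otimes M^{-\ell})=0$ for all $p+q=i$, then $H^q(S,\Omega^p\otimes M^{-1})=0$ for all $p+q=i$.

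\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $T^\circ$ be the open subset in question, which we may assume to be nonempty, and let $A$ be ample on $T$. Put $u=g-r$ in case (1) and $u=2g-1$ in case (2). In case (2), $T^\circ$ is the complement of the effective Cartier divisor $D$ obtained by pulling back $\de$ from $\oM_g$.

In case (1), we reduce to the situation where $\cI_r\cdot\cO_T=\cO_T(-D)$ for an effective Cartier divisor $D$. By Hironaka's theorem, there is a sequence $\mu\colon T_1\to T$ of smooth blowups, with centers outside $T^\circ$, that makes this ideal invertible and has simple normal crossings exceptional locus. For a suitable effective exceptional divisor $E$ and large $N$, the class $\mu^*A-E/N$ is ample. By Kawamata's covering lemma \cite[Proposition 4.1.12]{La}, there is a finite surjective map $\rho\colon T_2\to T_1$, with $T_2$ smooth, such that $\rho^*E=NE_2$ for a divisor $E_2$. The line bundle $(\rho^*\mu^*A)(-E_2)$ is ample, and it agrees with the pullback of $A$ over $T^\circ$. By \eqref{eq:trace}, we may replace $T$ by $T_2$ and $A$ by this line bundle.

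In both cases, put $M_s=A(-sD)$. Then
\[
H^q(T^\circ,\Omega^p\otimes A^{-1})=\varinjlim_s H^q(T,\Omega^p_T\otimes M_s^{-1}).
\]
We show that every term on the right is zero when $p+q<d-u$.

Spread out $T$, $A$, $f$ and $D$, together with the equality that defines $D$, over a subring of $\CC$ that is smooth and of finite type over $\ZZ$. We arrange that $T$ is smooth and projective over this ring and that $A$ is relatively ample. Let $T_0$ be the fiber over a closed point of characteristic $\ell>d$. It lifts to the Witt vectors of length two.

By Proposition~\ref{prop:ample}, applied over the algebraic closure of the residue field, $M_s$ is $u$-ample on $T_0$. Serre duality then gives
\[
H^q(T_0,\Omega^p\otimes M_s^{-\ell^e})=0\qquad\text{for }q<d-u,\text{ all }p,\text{ and }e\gg0.
\]
Applying the lemma of Deligne and Illusie $e$ times, we get $H^q(T_0,\Omega^p\otimes M_s^{-1})=0$ for $p+q<d-u$. By semicontinuity, the same holds on $T$.
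\end{proof}

\subsection{Proof of the main theorem}
The first and last rows of \eqref{eq:table} are treated by removing one stratum at a time.

\begin{lemma}\label{le:strata}
Let $U\subset U'$ be open unions of strata in $\oMgn$, and suppose that $U'$ has property $V_c$. Suppose also that, for every graph $\Ga$ whose stratum lies in $U'\setminus U$, the open substack $\M_\Ga\subset\oM_\Ga$ has property $V_{c+1-\#E(\Ga)}$. Then $U$ has property $V_c$.
\end{lemma}

\begin{proof}
By induction, we may assume that $U'\setminus U$ is a single stratum $S$, with graph $\Ga$. It is smooth and closed in $U'$, of codimension $m=\#E(\Ga)$. Let $N$ be its normal bundle, and put $\cF=\Omega^p\otimes A^{-1}$ with $A$ ample on $\oMgn$. The only nonzero local cohomology sheaf of $\cF$ along $S$ is $\mathcal H^m_S(\cF)$, so there is an exact sequence
\[
H^q(U',\cF)\to H^q(U,\cF)\to H^{q+1-m}\big(U',\mathcal H^m_S(\cF)\big).
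\]
The sheaf $\mathcal H^m_S(\cF)$ has an exhaustive increasing filtration with quotients $\cF|_S\otimes\det N\otimes\Sym^jN$, for $j\ge0$.

The cohomology of such a quotient injects into that of its pullback under the finite \'etale cover $\M_\Ga\to S$. By the conormal sequence, this pullback is filtered with quotients
\[
\Omega^{p-b}_{\M_\Ga}\otimes\xi_\Ga^*A^{-1}\otimes\Lambda^bN^\vee\otimes\det N\otimes\Sym^jN,\qquad b\ge0.
\]
Since $N=\bigoplus N_e$ on $\M_\Ga$, each of these is a direct sum of sheaves $\Omega^{p-b}_{\M_\Ga}\otimes B^{-1}$, where
\[
B=\xi_\Ga^*A\otimes\bigotimes_eN_e^{-a_e},\qquad a_e\ge0.
\]
The line bundle $B$ is ample on $\oM_\Ga$, because $\xi_\Ga$ is finite and each $N_e^{-1}$ is nef. If $p+q<c$, then $(p-b)+(q+1-m)<c+1-m$. So both outer terms of the exact sequence vanish.
\end{proof}

We have $H^1(\oM_{g,n},\cO)=0$ for all $g$ and $n$. So every ample line bundle on $\oM_\Ga$ is an external product of ample line bundles on the factors. By the K\"unneth formula, if each factor of $\M_\Ga$ has property $V_{c_v}$ with $c_v\ge0$, then $\M_\Ga$ has property $V_{\sum c_v}$. Property $V_0$ is vacuous.

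\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a finite surjective map from a smooth projective variety $T$ to $\oMgn$ \cite{KV}. Theorem~\ref{thm:family} with $d=3g-3+n$, together with \eqref{eq:trace}, proves the vanishing for $\Mgn^{rt}$ and for $\oMgn^{[r]}$.

Next we show that $\Mgn$ has property $V_{g-1}$ for $n\ge1$. We may assume that $g\ge2$, and we use induction on $n$. The space $\Mgn^{rt}$ has property $V_{g-1}$. A graph $\Ga$ occurring in $\Mgn^{rt}\setminus\Mgn$ has at least one edge, and it has a vertex of genus $g$ whose valence is between $1$ and $n-1$. So $\M_\Ga$ has property $V_{g-1}$, by induction and the K\"unneth formula. Lemma~\ref{le:strata} now applies with $c=g-1$.

Now let $U=\oMgn^{\le k}$ and $c=g-1+k$. Since $c\le3g-3+n$, the space $\oMgn$ has property $V_c$. Let $\Ga$ be a graph with $v_0\ge k+1$ vertices of genus zero. All of its vertices have positive valence. By the previous paragraph, $\M_\Ga$ has property $V_{c'}$ for
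\begin{equation}\label{eq:count}
c'=\sum_{g(v)>0}\big(g(v)-1\big)=g-1+v_0-\#E(\Ga).
\end{equation}
As $c'\ge c+1-\#E(\Ga)$, Lemma~\ref{le:strata} shows that $U$ has property $V_c$. The identity \eqref{eq:count} is the same count that reduces Theorem~$\star$ to a statement about the open strata in \cite{GV,CGJZ}.

It remains to prove optimality.

\begin{claim}\label{claim3}
The coarse space of each $U$ in \eqref{eq:table} contains a closed affine subvariety $W$ of codimension $c(U)$.
\end{claim}

The coarse spaces of $\M_{0,m}$, of $\M_{1,m}$ and of the hyperelliptic locus are affine. So is the forgetful morphism $\Mgn\to\M_{g,1}$. We choose $W$ as follows.
\begin{itemize}
\item In $\Mgn$, take the hyperelliptic curves on which $p_1$ is a Weierstrass point.
\item In $\Mgn^{rt}$, take the hyperelliptic curves whose markings all lie over a single Weierstrass point, on a fixed tree of trivalent rational components if $n\geq 2$. This locus has dimension $2g-1$.
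\item In $\oMgn^{[r]}$, take a stratum with $g-r$ vertices of genus one and valence one, all other vertices being rational and trivalent. It has dimension $g-r$. It is closed in $U$, because any degeneration creates a new loop.
\item In $\oMgn^{\le k}$, take a stratum with $k$ vertices of genus zero and all other vertices of genus one. Each elementary degeneration of such a graph creates exactly one new vertex of genus zero. So such strata exist for all $k$ in our range, and they are closed in $U$. By \eqref{eq:count}, the codimension is $g-1+k$.
\end{itemize}
This proves the claim.

Put $c=c(U)$, and replace $A$ by a power that descends to the coarse space. Coherent cohomology can be computed on the coarse space of $U$, which is quasi-projective and Cohen--Macaulay, and we now work there.

Suppose that $H^c(U,A^{-a})=0$ for all large $a$. Then $H^q(U,A^{-a})=0$ for all $q\le c$ and all large $a$. Choose a resolution of $\cO_W$ by finite sums of powers of $A$. Only finitely many of its terms contribute to $\Ext^c$, so $\Ext^c_U(\cO_W,A^{-a})=0$ for $a$ large. On the other hand, the sheaf $\mathcal{E}xt^q(\cO_W,\cO_U)$ is zero for $q<c$ and nonzero for $q=c$. Since $W$ is affine, we get
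\[
\Ext^c_U(\cO_W,A^{-a})=H^0\big(W,\mathcal{E}xt^c(\cO_W,\cO_U)\otimes A^{-a}\big)\ne0
\]
for every $a$. This is a contradiction.
\end{proof}

\subsection{Proof of the Lefschetz theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lef}]
Put $c=c(U)$. We must show that $H^i(U,Y;\CC)=0$ for $i\le c-m$.

Suppose first that $m=1$, and regard $Y$ as the divisor of $s_1$. For $a>\dim U$, the sheaves
\[
K_a^p=\Omega^p_U\big(-(a-p)Y\big)\cong\Omega^p_U\otimes A_1^{-(a-p)}
\]
form a subcomplex of the algebraic de Rham complex. By Theorem~\ref{thm:main}, the hypercohomology $\mathbb H^i(U,K_a^\bullet)$ vanishes for $i<c$. The same is then true of the cohomology of $R\varprojlim_aR\Gamma(U,K_a^\bullet)$.

The inverse system $\Omega^\bullet_U/K_a^\bullet$ defines the formal completion of $\Omega^\bullet_U$ along $Y$. By Hartshorne's comparison theorem \cite[Theorem IV.1.1]{Hart}, the hypercohomology of this completion is $H^*(Y,\CC)$, whatever the singularities of $Y$. The map from $\mathbb H^*(U,\Omega_U^\bullet)=H^*(U,\CC)$ is the restriction map. (The theorem is stated for schemes. It extends to $U$ by applying it to the \v Cech nerve of an \'etale atlas.) Therefore $H^i(U,\CC)\to H^i(Y,\CC)$ is bijective for $i<c-1$ and injective for $i=c-1$, as required.

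For $m>1$ we use induction. Let $Y'$ be the common zero locus of $s_1,\ldots,s_{m-1}$, and let $Y''$ be the zero locus of $s_m$. Then $Y'\cup Y''$ is the common zero locus of the $m-1$ nonzero sections $s_js_m$ of the ample line bundles $A_j\otimes A_m$, where $j<m$. In the Mayer--Vietoris sequence
\[
H^i(U,Y')\oplus H^i(U,Y'')\to H^i(U,Y)\to H^{i+1}(U,Y'\cup Y''),
\]
the outer terms vanish for $i\le c-m$.
\end{proof}

\section{Examples}\label{sec:example}

\subsection{The boundary ideals}
Let $\Ga$ be the graph with one vertex, one loop and no legs. Along the image of $\M_\Ga^{ct}=\M_{g-1,2}^{ct}$, the ideal $\cI_0$ is the ideal of $\de_{irr}$. In this case Lemma~\ref{le:generators} says that
\[
-\xi_\Ga^*\de_{irr}=\psi_1+\psi_2-\sum_{h=1}^{g-2}\de_h^{\{1\}}=2s_{(1,-1)}^*\Th\qquad\text{on }\M_{g-1,2}^{ct}.
\]

At deeper points the ideals need not be principal. Consider the genus two curve that consists of two rational components meeting at three nodes. Its three simple cycles give the monomials $t_1t_2$, $t_1t_3$ and $t_2t_3$, and one finds
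\[
\cI_1=(t_1t_2,\,t_1t_3,\,t_2t_3),\qquad\cI_0=t_1t_2t_3\cdot(t_1,t_2,t_3).
\]

\subsection{Zero loci of modular forms}
Let $g\ge3$, and let $F$ be a Siegel modular form of weight $w>0$. Assume that $F$ vanishes on all products of principally polarized abelian varieties, but not on all Jacobians. One example is a power of the product of the even theta constants. Let $Y\subset\M_g^{ct}$ be the zero locus of $F$.

The class $12w\lambda_1-\de$ is ample on $\oM_g$ by \cite{CH}. Over $\M_g^{ct}$, the form $F^{12}$ defines a section of this line bundle whose zero locus is $Y$. So Theorem~\ref{thm:lef} shows that
\[
H^i(\M_g^{ct},\QQ)\to H^i(Y,\QQ)
\]
is bijective for $i\le2g-5$ and injective for $i=2g-4$. In particular, the union of the theta-null divisor and the separating boundary has the same rational cohomology as $\M_g^{ct}$ through degree $2g-5$. No new cohomological relation among tautological classes of codimension at most $g-2$ holds on this union.

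\end{document}
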